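\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Monotonic growth and divergence of the gap anisotropy from interlayer tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photoemission experiments on Bi 2212 have found a gap anisotropy that grows with temperature, and the mean field theory of interlayer pair tunneling gives a finite growth. We treat the problem without decoupling the tunneling term. For s- or d-wave in-plane pairing of any strength, with a slowly varying density of states and a tunneling energy up to twice the Debye energy, we prove that the anisotropy increases strictly at every temperature below $T_c$ and diverges as $(T_c-T)^{-1/2}$. The gap along $\Gamma-X$ closes at $T_c$, whereas the gap along $\Gamma-M$ never falls below 93\% of the tunneling energy.
\end{abstract}

\maketitle

The variation of the gap around the Fermi surface is one of the sharpest tests of a theory of the cuprate superconductors. Angle resolved photoemission shows that the gap in Bi 2212 is largest along $\Gamma-M$ and smallest along $\Gamma-X$ \cite{shen}. Ma and co-workers reported that the ratio of the two gaps rises by a factor of about 8 on warming \cite{ma}. In later measurements on underdoped samples, Lee {\it et al.} found that the gap near $\Gamma-X$ closes at $T_c$ while the gap near $\Gamma-M$ hardly changes \cite{lee}, although the closing of the former is debated \cite{debate}.

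Muthukumar and Sardar \cite{ms} traced the growth of the anisotropy to the interlayer tunneling model of Chakravarty {\it et al.} \cite{csas}. Solving its mean field gap equation numerically, they obtained growth by a factor of about 5, and they noted that such a theory must close both gaps together. The same equation was studied in detail in ref.~\cite{ang}. However, the tunneling term couples only four electron states at a time, so its mean field decoupling is not controlled by the size of the system. Exact treatments of this term \cite{mb,sa0,sa} give a gap in the normal state. The closest to our work is that of Sarker and Anderson \cite{sa}. They included an in-plane pairing field, taken equal on the two layers, found the resulting spectrum and the zero temperature pair amplitude, and pointed out that the photoemission gap is distinct from the order parameter. Miao and Ding \cite{miao} recently found a similar separation of scales in a related single layer model. These treatments do not establish how the anisotropy evolves between zero temperature and $T_c$.

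In this letter we answer that question for the full Hamiltonian. Under conditions (a) and (b) below, and for every strength of the in-plane attraction, we prove the following. (i) There is a single transition, at some $T_c>0$. Below it the order parameter $s(T)$ is the same on both layers, decreases strictly with $T$, and vanishes as $(T_c-T)^{1/2}$. (ii) The gap along $\Gamma-M$ is an explicit function of $s$ and is at least $(2+\sqrt3)/4=0.933$ times the tunneling energy at all temperatures. (iii) The gap anisotropy increases strictly throughout $0<T<T_c$ and diverges as $(T_c-T)^{-1/2}$. The main step is the monotonicity in (i). Monotonicity theorems are known for the BCS equation \cite{wk}, whose kernel decreases with $T$ at every momentum. The exact kernel here does not have that property.

We start from the Hamiltonian of two layers $l=1,2$ of $N$ sites each, at fixed chemical potential and with $\hbar=k_B=1$:
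\begin{align}
H&=\sum_k h^0_k-\frac VN\sum_l B_l^\dagger B_l ,\qquad B_l={\sum_k}'g_k b_{lk},\qquad b_{lk}=c_{l,-k\downarrow}c_{lk\uparrow}, \label{H}\\
h^0_k&=\epsilon_k\sum_l\left(n_{lk\uparrow}+n_{l,-k\downarrow}-1\right)-T_J(k)\left(b^\dagger_{1k}b_{2k}+{\rm h.c.}\right). \nonumber
\end{align}
Here $V>0$, and the primed sum runs over the shell $|\epsilon_k|<\omega_D$. We label this shell by $\epsilon$ and a Fermi surface angle $\phi$, so that $N^{-1}\sum'_k$ tends to $\int'\equiv\int d\phi\,d\epsilon\,\rho(\phi,\epsilon)$ with $\rho$ bounded and positive. As is usual, the real form factor $g_k$ and the coupling $T_J(k)\ge0$ are taken to be continuous functions of $\phi$ alone. The coupling has its maximum $T_J>0$ along $\Gamma-M$, where $g=g_M\neq0$, and vanishes along $\Gamma-X$. The choice $g=1$ is the pairing interaction of ref.~\cite{ms}. We assume that
\begin{enumerate}
\item[(a)] $T_J\le2\omega_D$;
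\item[(b)] at each $\phi$, the density $\rho$ varies across the shell by at most a factor of 3.
\end{enumerate}
Condition (b) includes the constant density of states of BCS theory. Changing the sign of $c_{lk\uparrow}$ on both layers where necessary, we may take $g\ge0$.

Unlike the tunneling term, the in-plane term can be linearized without error. The theorem of Bogolyubov Jr.\ \cite{bog} concerns Hamiltonians $H_0-NV\sum_lA_l^\dagger A_l$ for which the norms of $A_l$, $[H_0,A_l]$, $N[A_l,A_m]$ and $N[A_l,A_m^\dagger]$ are bounded uniformly in $N$. It states that the limiting free energy per site is the minimum of that of the linearized Hamiltonian. With $A_l=B_l/N$, we therefore have to minimize
\begin{equation}
F(s_1,s_2)=\frac{|s_1|^2+|s_2|^2}{V}-T{\int}'\ln Z(gs_1,gs_2) \label{F}
\end{equation}
over complex $s_1,s_2$. Here $Z(d_1,d_2)$ is the partition function of the sixteen state block
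\[
h=h_k^0-\sum_l\left(d_lb_l^\dagger+d_l^*b_l\right).
\]
Within a block we drop the index $k$ and write $J$ for $T_J(k)$.

Let us first locate the minimum. In the occupation basis $b_l$ and $b_l^\dagger$ have nonnegative matrix elements. The expansion of $Z$ in powers of $J$, $d_l$ and $d_l^*$ thus has nonnegative coefficients, and that of $Jd_1d_2^*$ is positive. It follows that a minimum either lies at the origin or has $s_1,s_2>0$ up to a common phase.

To go further we use a Lee--Yang property: when continued from real fields, $Z(d_1,d_2)$ has no zeros with ${\rm Re}\,d_1>0$ and ${\rm Re}\,d_2>0$. A general theorem of this kind for fermions in a uniform field is due to Rayudu {\it et al.} \cite{ly}. We need independent fields on the two layers, so we give a short proof. It uses a monotone quadratic form, as theirs does, together with an idea of Lieb and Sokal \cite{ls}. For one layer, put $\tau=\beta/n$ and
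\[
W(x,y)={\rm Tr}\prod_{j=1}^n e^{-\tau\epsilon(n_\uparrow+n_\downarrow-1)}(1+x_jb^\dagger)(1+y_jb).
\]
On the two singly occupied states the product is the identity. On the amplitudes $v=(v_0,v_1)$ of the empty and doubly occupied states it is a matrix $U$ of unit determinant. Hence $W=2+{\rm tr}\,U=\det(1+U)$. The form ${\rm Re}\,v_0^*v_1$ is unchanged by the first factor. The other two add to it $|v_0|^2{\rm Re}\,x_j$ and $|v_1|^2{\rm Re}\,y_j$, respectively. If all the variables lie in the right half plane, $U$ strictly increases the form for every $v\ne0$. Then $Uv=-v$ is impossible, and $W\neq0$.

The product $W(x,y)W(x',y')$ is affine in each variable and has no zeros when all variables lie in the right half plane. An operator $1+c\,\partial_x\partial_y$, with $c\ge0$ and $x,y$ any two of the variables, preserves both properties. To see this, fix the other variables. If the coefficient $\alpha$ of $xy$ vanishes, nothing changes. Otherwise the polynomial is $p(x,y)=\alpha(x-x_0)(y-y_0)+\kappa$. We must have ${\rm Re}\,x_0\le0$, since for large real $y$ there is a zero close to $x=x_0$. Therefore
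\[
p(x,y)+c\alpha=p\Big(x,\;y+\frac{c}{x-x_0}\Big)\neq0 .
\]
Now apply $\prod_j(1+\tau J\partial_{x_j}\partial_{y'_j})(1+\tau J\partial_{y_j}\partial_{x'_j})$ and set $x_j=y_j=\tau d_1$, $x'_j=y'_j=\tau d_2$. Each time slice becomes $1-\tau h+O(\tau^2)$, so the resulting polynomials converge locally uniformly to $Z$. Hurwitz's theorem gives the Lee--Yang property. Since their zeros in $d_1$ have nonpositive real part, we also learn that $m(d_1,d_2)=\frac T2\,\partial\ln Z/\partial d_1$ has ${\rm Re}\,m\ge0$ in the same domain. For real fields $m=\langle b_1\rangle$ is bounded by $1/2$.

This forces the two layers to have the same order parameter. At a minimum with $s_1,s_2>0$, the function
\[
\Phi(z)=V{\int}' g\;m\!\left(gz,\;gs_1s_2/z\right)
\]
maps the right half plane holomorphically into itself. The two stationarity conditions read $\Phi(s_1)=s_1$ and $\Phi(s_2)=s_2$. If $s_1\neq s_2$, the Schwarz lemma gives $\Phi(z)\equiv z$, which is impossible because $\Phi$ is bounded on the positive axis. Thus $s_1=s_2=s$.

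For equal fields $d=gs$, the partition function is even in $d$ and is an entire function of $u=d^2$ of order at most $1/2$. Its zeros lie on the negative $u$ axis, so Hadamard's theorem gives $Z=Z|_{u=0}\prod_j(1+u/\zeta_j)$ with $\zeta_j>0$. The kernel
\[
\chi=\frac T2\,\frac{\partial\ln Z}{\partial u}=\frac T2\sum_j\frac1{u+\zeta_j}
\]
therefore has $\partial\chi/\partial u<0$ and tends to zero at large $u$. From equation (\ref{F}), $\partial F(s,s)/\partial(s^2)=2(1-G)/V$, where
\begin{equation}
G(s^2,T)=V{\int}' g^2\,\chi\big|_{u=g^2s^2}. \label{G}
\end{equation}
So $s=0$ if $G(0,T)\le1$, and otherwise $s$ is the unique positive solution of $G(s^2,T)=1$. This is the exact gap equation. Continuity of the transition is not automatic in such models: adding BCS pairing to the Hatsugai--Kohmoto interaction can give a first order transition \cite{hk}.

The block also gives the exact electron spectrum. Fix the phase by a source coupled to $\sum_l(B_l+B_l^\dagger)$, which is removed after $N\to\infty$, and let $S_l=VB_l/N$. The free energy is concave in $V$ and in the source, so its derivatives converge. This gives $\sum_l\langle S_l^\dagger S_l\rangle\to2s^2$ and $\sum_l{\rm Re}\langle S_l\rangle\to2s$, and hence $\langle(S_l-s)^\dagger(S_l-s)\rangle\to0$. If $X=|a\rangle\langle b|$ connects two eigenstates of $h$ of definite fermion parity, then $[H,X]=(E_a-E_b)X+Q$ with $\langle Q^\dagger Q+QQ^\dagger\rangle\to0$. In the limit, $X$ therefore oscillates at the single frequency $E_a-E_b$. The KMS condition then fixes $\langle XX^\dagger\rangle/\langle X^\dagger X\rangle=e^{-\beta(E_a-E_b)}$. Thus the Green function at momentum $k$ tends to that of $h$ in its own Gibbs state.

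The spectrum of the block was obtained in ref.~\cite{sa}. Put $E=\sqrt{\epsilon^2+u}$ and denote the eigenvalues of $-h$ by $\lambda$. When both layers are singly occupied, $\lambda=0$ (four states). When just one is, $\lambda=\pm E$ (four states each). The antisymmetric state of one pair has $\lambda=-J$. The symmetric state of one pair mixes with the empty and full states, with matrix elements $\sqrt2\,d$. This gives the three roots $\lambda_1\ge\lambda_2\ge\lambda_3$ of
\begin{equation}
P(\lambda)=(\lambda^2-4\epsilon^2)(\lambda-J)-4u\lambda . \label{P}
\end{equation}
Consequently
\begin{equation}
Z=\sum_{i=1}^3e^{\beta\lambda_i}+e^{-\beta J}+4+8\cosh\beta E . \label{Z}
\end{equation}

We consider first the gap along $\Gamma-M$. On the Fermi surface $\epsilon=0$, and the roots are $\lambda_2=0$ and $\lambda_{1,3}=J/2\pm R$, with $R=\sqrt{J^2/4+4d^2}$. In terms of the pair occupations of the two layers, the ground state is
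\[
\cos\vartheta\,\frac{|10\rangle+|01\rangle}{\sqrt2}+\sin\vartheta\,\frac{|11\rangle+|00\rangle}{\sqrt2},\qquad\sin2\vartheta=\frac{2d}R .
\]
Adding an electron to one layer leaves the other in a state $(|0\rangle+\sigma|1\rangle)/\sqrt2$, with $\sigma=\pm1$ and $\lambda=\sigma d$. The squared matrix element is $(1+\sigma\sin2\vartheta)/4$, and it is the same for removal. Treating the other states in the same way, we obtain the spectral function
\begin{equation}
{\cal A}(\omega)=\frac1Z\sum_\pm\Big\{\sum_{\lambda,\sigma}w_{\lambda\sigma}\left(e^{\beta\lambda}+e^{\sigma\beta d}\right)\delta\big(\omega\mp(\lambda-\sigma d)\big)+2(1+\cosh\beta d)\,\delta(\omega\mp d)\Big\}. \label{A}
\end{equation}
Here $\lambda$ runs over $\lambda_1,\lambda_2,\lambda_3,-J$. The weights $w_{\lambda\sigma}$ are $(1+2\sigma d/R)/4$ for $\lambda_1$, $(1-2\sigma d/R)/4$ for $\lambda_3$, and $1/4$ for the other two. The last term comes from states in which the other layer is singly occupied.

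At zero temperature only the lines at $|\omega|=\lambda_1\mp d$ survive. The lower one is also the stronger, and its position is the gap,
\begin{equation}
\Delta=\frac J2+\sqrt{\frac{J^2}4+4d^2}-d . \label{gap}
\end{equation}
At finite temperature we continue to define the gap as the position of this line, which moves only through $d=gs(T)$. Thermal excitations of the block produce the other lines, some of them inside the gap. All fifteen excited states lie at least $\Delta$ above the ground state, so the lines at $\lambda_1\mp d$ retain at least the fraction $(1+15e^{-\Delta/T})^{-1}$ of the weight.

The right hand side of equation (\ref{gap}) is smallest at $d=J/\sqrt{48}$, and it is at most $J$ precisely when $d\le J/3$. Writing $\Delta_M$ for the gap along $\Gamma-M$, we have at all temperatures
\begin{equation}
\Delta_M\ge\frac{2+\sqrt3}4\,T_J,\qquad\quad \Delta_M\le T_J\quad\text{if}\quad g_Ms\le\frac{T_J}3 . \label{bounds}
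\end{equation}
This proves (ii). The retained weight along $\Gamma-M$ exceeds 99\% for $T\le T_J/8$ and 70\% for $T\le T_J/4$. The gap in this direction fills in on heating, but it does not close.

We turn next to the gap along $\Gamma-X$. Here $J=0$, and the spectrum reduces at every temperature to two lines at $\pm\Delta_X$, with $\Delta_X=g_Xs(T)$. To show that $s$ decreases with $T$, we must show that $\partial G/\partial\beta>0$. This cannot be done momentum by momentum. At $\epsilon=u=0$, for example,
\[
\chi=\frac2J\;\frac{e^{\beta J}-1+\beta J}{e^{\beta J}+14+e^{-\beta J}} ,
\]
which approaches its zero temperature value from above. We shall confine such exceptions to a small region and then show that they are outweighed.

For $J=0$ the kernel is $\tanh(\beta E/2)/2E$, which increases with $\beta$. So let $J>0$. Since $\chi$ is even in $\epsilon$, we take $\epsilon>0$, and we omit the single point $u=0$, $\epsilon=J/2$ at which two roots coincide. The signs of $P$ at $0$, $J$, $\pm2\epsilon$ and $\pm2E$ give
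\begin{equation}
\lambda_1\ge\max(J,2E),\qquad0<\lambda_2\le2\epsilon\le-\lambda_3\le2E . \label{order}
\end{equation}
Let $\dot\lambda_i=\partial\lambda_i/\partial u$ and $\theta=\lambda_2/(\lambda_2-\lambda_3)$. Differentiating $P(\lambda_i)=0$, we find
\begin{equation}
\dot\lambda_2=-\frac{4\theta}{\lambda_1-\lambda_2},\qquad\dot\lambda_3=-\frac{4(1-\theta)}{\lambda_1-\lambda_3},\qquad\dot\lambda_1=-\dot\lambda_2-\dot\lambda_3>0 . \label{dots}
\end{equation}
The same equation can be written $\lambda_1^2-J\lambda_1+4J\epsilon^2/\lambda_1=4E^2$. This implies
\begin{equation}
4/\dot\lambda_1\le2\lambda_1-J\le\sqrt{J^2+16E^2}. \label{dot1}
\end{equation}

We use the divided difference $f[a,b]=(f(a)-f(b))/(a-b)$. Let $\bar\lambda=\partial\ln Z/\partial\beta<\lambda_1$ be the thermal mean of $\lambda$, and put $e(\lambda)=e^{\beta\lambda}$ and $f(\lambda)=(\lambda-\bar\lambda)e^{\beta\lambda}$. Equations (\ref{Z}) and (\ref{dots}) give
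\begin{align}
\chi&=\frac2Z\Big(K+\frac{\sinh\beta E}E\Big), & K&=\theta\,e[\lambda_1,\lambda_2]+(1-\theta)\,e[\lambda_1,\lambda_3], \label{chi}\\
\frac{\partial\chi}{\partial\beta}&=\frac{2Y}Z, & Y&=\frac14\sum_{i=1}^3\dot\lambda_if(\lambda_i)+f[E,-E]. \label{Y}
\end{align}
Since $f[\lambda_1,\lambda]=e^{\beta\lambda}+(\lambda_1-\bar\lambda)e[\lambda_1,\lambda]$, we can also write
\begin{equation}
Y=\theta e^{\beta\lambda_2}+(1-\theta)e^{\beta\lambda_3}+(\lambda_1-\bar\lambda)K+\cosh\beta E-\frac{\bar\lambda}E\sinh\beta E . \label{Y2}
\end{equation}
Only the last term can be negative. There are three cases.

First, if $\bar\lambda\le E$, equation (\ref{Y2}) gives $Y>0$ at once.

Second, if $E<\bar\lambda<\lambda_2$, then $r=\bar\lambda/E$ lies between 1 and 2. By (\ref{order}), $\theta\ge r/(r+2)\ge(r-1)/2$. Hence $Y>\left[\theta-(r-1)/2\right]e^{\beta E}\ge0$.

Third, if $\bar\lambda>E$ and $\bar\lambda\ge\lambda_2$, then $f\le0$ on every level except $\lambda_1$. The terms $i=2,3$ in (\ref{Y}) are then nonnegative. Moreover $f$ sums to zero over the sixteen states, so that
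\[
f(\lambda_1)\ge-4f(E)-4f(-E)=8(\bar\lambda-E\eta)\cosh\beta E,\qquad\eta=\tanh\beta E .
\]
Inserting this in (\ref{Y}) and rearranging,
\begin{equation}
Y\ge\cosh\beta E\,\Big[(\bar\lambda-E\eta)\Big(2\dot\lambda_1-\frac\eta E\Big)+1-\eta^2\Big]. \label{third}
\end{equation}
By (\ref{dot1}) this is positive whenever $J^2\le48E^2+64E^2/\sinh^2\beta E$. As $x^2/\sinh^2x\ge1-x^2/3$, the three cases together show that
\begin{equation}
\frac{\partial\chi}{\partial\beta}>0\qquad\text{if}\quad E\ge E_0\equiv\frac J{\sqrt{48}}\quad\text{or}\quad T\ge\frac J8 . \label{pos}
\end{equation}

It remains to treat angles $\phi$ at which $T<J/8$ and $d<E_0$. We use units in which $J=1$, so that $\beta>8$ and $u<1/48$. Negative contributions arise only for $E<E_0$, and only in the third case. There we have $2\dot\lambda_1\ge1/E_0$, $\eta/E\le\beta$ and $0<\bar\lambda-E\eta<\lambda_1$. Also $\lambda_1/Z\le\lambda_1e^{-\beta\lambda_1}\le e^{-\beta}$. With $x=\beta E_0>1.154$, inequality (\ref{third}) bounds the integral of the negative part by
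\begin{equation}
\int_0^{E_0}\Big(\frac{\partial\chi}{\partial\beta}\Big)_-d\epsilon\;\le\;2e^{-\beta}(x-1)\cosh x\;<\;0.15\,e^{-0.71\beta}. \label{neg}
\end{equation}
In the last step we used $x-1\le e^{x-2}$ and $\cosh x<0.55\,e^x$.

The compensation comes from the interval $0.4\le\epsilon\le0.5$, which lies in the shell by condition (a). It adjoins the surface $\epsilon=J/2$ on which pair excitations are gapless in the normal state \cite{sa}. In this interval $E<0.521$, and $w=-\lambda_3$ lies between $0.8$ and $1.05$. Use $\lambda_1+\lambda_2=1+w$ and $\lambda_1\lambda_2=4\epsilon^2/w$, and eliminate $\epsilon$ through $P(-w)=0$. The splitting $\gamma=\lambda_1-\lambda_2$ then satisfies
\[
\gamma^2=(1-w)^2+\frac{16u}{1+w}<(0.48)^2,\qquad\text{and so}\qquad\theta=\frac{1+w-\gamma}{1+3w-\gamma}>0.42 .
\]
Apart from $\lambda_1$ and $\lambda_2$, four levels equal $E$ and ten are nonpositive. Therefore
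\[
Ze^{-\beta\lambda_1}\le1+e^{-\beta\gamma}+4e^{-0.47\beta}+10e^{-\beta}<1.1+e^{-\beta\gamma}.
\]
The function $(1-e^{-\beta\gamma})/\gamma$ increases with $\beta$ and decreases with $\gamma$, so it exceeds 2 here. It follows that $8K/Z>8\times0.42\times2/2.1>1/E$. Keeping only the levels $\pm E$ in the thermal average gives $Z(\lambda_1-\bar\lambda)\ge8(\lambda_1-E\eta)\cosh\beta E$. Combining these two estimates,
\[
(\lambda_1-\bar\lambda)K\ge\frac{\lambda_1-E\eta}E\,\sinh\beta E .
\]
The last three terms of (\ref{Y2}) thus add up to at least $1/\cosh\beta E$, and $Y>\theta e^{\beta\lambda_2}$. We conclude that
\begin{equation}
\int_{0.4}^{0.5}\frac{\partial\chi}{\partial\beta}\,d\epsilon\;>\;0.1\times\frac{0.84\,e^{-0.48\beta}}{1.1+e^{-0.48\beta}}\;>\;0.074\,e^{-0.48\beta}. \label{plus}
\end{equation}
For $\beta>8$, the bound (\ref{plus}) exceeds the bound (\ref{neg}) by a factor larger than $(0.074/0.15)\,e^{1.84}>3$. Condition (b) now gives $\int d\epsilon\,\rho\,\partial\chi/\partial\beta>0$ at every angle. Hence $\partial G/\partial T<0$ for all $s\ge0$ and $T>0$.

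Result (i) follows. Equation (\ref{chi}) shows that $G(0,T)\to0$ as $T\to\infty$. For $u=0$ and $0<\epsilon<J/2$ it also gives
\[
\chi\ge\frac{1-e^{-\beta(J-2\epsilon)}}{16\,(J-2\epsilon)},
\]
so that $G(0,T)\to\infty$ as $T\to0$. There is thus exactly one $T_c>0$ with $G(0,T_c)=1$. The function $G$ is smooth down to $s^2=0$, and both its partial derivatives are negative. By the implicit function theorem, $ds^2/dT<0$ for $0<T\le T_c$. In particular $s^2\simeq C(T_c-T)$ near $T_c$, with $0<C<\infty$.

We can now form the anisotropy. For $g_X\ne0$, equation (\ref{gap}) gives
\begin{equation}
\frac{\Delta_M}{\Delta_X}=\frac{g_M}{g_X}\Big(z+\sqrt{z^2+4}-1\Big),\qquad z=\frac{T_J}{2g_Ms(T)} . \label{ratio}
\end{equation}
This increases strictly with $z$, and $z$ increases strictly with $T$. Near the transition
\[
\frac{\Delta_M}{\Delta_X}\simeq\frac{T_J}{g_X\sqrt{C(T_c-T)}},
\]
which proves (iii). The divergence does not depend on identifying the gap with one line. At $T_c$ the root mean square frequency of the whole spectrum (\ref{A}) along $\Gamma-M$ is $T_J[(1+\cosh\beta T_J)/(7+\cosh\beta T_J)]^{1/2}\ge T_J/2$, while along $\Gamma-X$ it is zero.

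For $g=1$ there are two further consequences. The condition $s\le T_J/3$ in (\ref{bounds}) is equivalent to $\Delta_M/\Delta_X\ge3$. So if the anisotropy is at least 3 at zero temperature, $\Delta_M$ stays between $0.933\,T_J$ and $T_J$ at all temperatures. Also, eliminating $s$ shows that the combination
\[
\frac{(\Delta_M-\Delta_X)(\Delta_M+3\Delta_X)}{\Delta_M+\Delta_X}=T_J
\]
is independent of temperature. For comparison, the mean field equation of ref.~\cite{ms} gives $\Delta_X/\Delta_M=1-(T_J/2\Delta_M)\tanh(\beta\Delta_M/2)$. There the anisotropy saturates at $(1-T_J/4T_c)^{-1}$, and this exceeds its zero temperature value only if $\Delta_M(0)>2T_c$.

The same conclusions hold for d-wave pairing, which is the symmetry now accepted for Bi 2212. Nothing in the proof of (i) and (ii) required $g_X\ne0$. Measure $\phi$ from the node, and let $|g|\simeq g'|\phi|$ with $g'>0$ and $T_J(k)=O(\phi^4)$, as for the usual coupling proportional to $(\cos k_x-\cos k_y)^4$. Equation (\ref{gap}) then gives $\Delta\simeq v_\Delta|\phi|$ with $v_\Delta=g's(T)$. The natural measure of anisotropy is $\Delta_M/v_\Delta$, and it is given by (\ref{ratio}) with $g'$ in place of $g_X$. It increases strictly and diverges at $T_c$, although the pairing interaction has a single d-wave channel. Without tunneling this ratio would be constant. A collapsing nodal slope together with a nearly fixed gap along $\Gamma-M$ is qualitatively the behavior reported in ref.~\cite{lee}.

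Lastly, we comment on the assumptions. Conditions (a) and (b) were used only to outweigh (\ref{neg}) and to show that $T_c>0$. The gap equation, the uniqueness of its solution and equations (\ref{A})--(\ref{bounds}) hold for any band and any momentum dependence of the couplings. So does the growth of the anisotropy at superconducting temperatures above $T_J/8$, by (\ref{pos}). The parameters of ref.~\cite{ms}, $T_J=33$ meV and $\omega_D=20$ meV, satisfy (a). Their band has a van Hove singularity at the Fermi level, however, and for that band we have not proved monotonicity below $T_J/8$. Since $G(0,T)$ is finite at every $T>0$, the exact $T_c$ tends to zero with $V$, so parameters fitted in mean field theory cannot be carried over. We have made no fit to data, and the model does not close $\Delta_X$ below $T_c$ as ref.~\cite{ma} suggests. Our results concern the Hamiltonian (\ref{H}). They do not affect the evidence against interlayer tunneling as the source of the condensation energy in single layer cuprates \cite{moler}.

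In summary, the growth of the gap anisotropy with temperature is an exact property of the interlayer tunneling model, and it is stronger than mean field theory indicates. The gap along $\Gamma-X$ follows an order parameter that decreases strictly and vanishes at $T_c$, while the gap along $\Gamma-M$ is held up by the tunneling energy. Under conditions (a) and (b) their ratio increases throughout the superconducting phase, for s- or d-wave pairing of any strength, and diverges at the transition.

\end{document}
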